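\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{A short proof of the limit theorems for linear random fields with innovations attracted to a stable law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peligrad, Sang, Xiao and Yang gave a stable limit theorem and a local limit theorem for sums of linear random fields whose innovations are attracted to a stable law of index $0<\alpha\le2$. We derive both from two short inequalities, one for the largest weight and one for the characteristic function. We also show that their local theorem for general weighted sums is false when the weights are unbounded, and we correct it. For linear random fields we recover their statements in full, except in one boundary case of the local theorem with $\alpha=2$, where we need an additional logarithmic condition.
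\end{abstract}

\noindent\textbf{Keywords:} linear random fields, stable domain of attraction, local limit theorem, weak convergence, Potter's bound

\section{Introduction}

Let $\{\xi_i\}_{i\in\Z^d}$ be independent and identically distributed (i.i.d.) random variables. Weighted sums
\begin{equation}\label{sum}
S_n=\sum_{i\in\Z^d}b_{ni}\xi_i
\end{equation}
arise as the random errors of kernel regression estimators. They also arise from the linear random field
\begin{equation}\label{field}
X_j=\sum_{i\in\Z^d}a_i\xi_{j-i},
\end{equation}
since the sum of this field over a finite region $\Gamma_n\subset\Z^d$ has the form \eqref{sum} with
\begin{equation}\label{weights}
b_{ni}=\sum_{j\in\Gamma_n}a_{j-i}.
\end{equation}

For innovations of finite variance, the central limit theorem for such fields is due to Mallik and Woodroofe (2011) on unions of rectangles and to Lahiri and Robinson (2016) on dilated regions. Fortune, Peligrad and Sang (2021) obtained a local limit theorem.

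For innovations attracted to a stable law, Shukri (1976) treated the sums \eqref{sum}. Linear processes with summable or regularly varying coefficients were studied by Astrauskas (1983), Davis and Resnick (1985), Jeganathan (2004), Balan, Jakubowski and Louhichi (2016) and Xu (2023). Peligrad, Sang, Xiao and Yang (2022), cited below as PSXY, allow any coefficients for which the field exists. We know of no other proof of their results in that generality.

Our proof rests on two inequalities. Write $B_n$ for the normalizer, $\rho_n$ for the largest of the numbers $|b_{ni}|/B_n$, and $\Delta_n$ for the largest mixed increment of the weights. Then, for $0<\delta<\alpha$ and $1\le|t|\le DB_n$,
\[
\rho_n\le C(\Delta_n/B_n)^{1/(2d+1)}
\qquad\text{and}\qquad
\big|\E e^{\iota tS_n/B_n}\big|\le\exp\big\{-\kappa\min(|t|,1/\rho_n)^{\delta}\big\}.
\]
The first is proved in $\ell^2$ for every $\alpha$, which removes the three-range H\"older estimate of PSXY. The second covers all frequencies at once. It replaces their rearrangement of the weights, their cut-off index, their modification of the slowly varying function and their separate treatment of high frequencies.

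Our theorems carry the same numbers as those in the arXiv version of PSXY, and they compare as follows.
\begin{itemize}
\item We prove under the original hypotheses all the results on convergence in distribution (Theorems \ref{array}--\ref{weakfield}), the general local theorem (Theorem \ref{general}), and the local theorems for bounded weights and for summable coefficients (Theorems \ref{localsum}(i) and \ref{short}). The same is true of the local theorem for non-summable coefficients (Theorem \ref{long}) when $\alpha<2$, and when $\alpha=2$ and the coefficients have one sign.
\item For unbounded weights, Theorem 4.2 of PSXY is false (Example \ref{counter}). Theorem \ref{localsum}(ii) is a corrected version, with a sharp range for its exponent.
\item For $\alpha=2$ and non-summable coefficients of both signs, we fall short of Theorem 4.4 of PSXY by the logarithmic condition \eqref{log}. Their argument uses the step that fails in Theorem 4.2, and we do not know whether the statement holds without \eqref{log}.
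\end{itemize}

Several ingredients are borrowed. The computation behind Theorem \ref{array} is Shukri's. Bounding $\rho_n$ by telescoping increments is the method of Mallik and Woodroofe (2011). Fortune, Peligrad and Sang (2021) used the vertices of cubes for this purpose, and they dominated the characteristic function in the case of finite variance. Jeganathan (2004) applied Potter's bound to local estimates for linear processes. Test functions with compactly supported Fourier transforms are classical; see Stone (1965) and Breiman (1992, Chapter 10).

Section 2 fixes the notation. The theorems are stated in Sections 3 and 4, examples follow in Section 5, and the proofs are in Section 6.

\section{Notations and preliminaries}

We write $\iota=\sqrt{-1}$ and $x\wedge y=\min(x,y)$. The letters $C$ and $\kappa$ stand for positive constants that do not depend on $n$, $i$, $t$ or $x$ and may change from one occurrence to the next. The relation $u_n\ll v_n$ means that $u_n\le Cv_n$ for large $n$.

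Throughout, $\xi_0$ is in the domain of attraction of a stable law of index $0<\alpha\le2$, and $\E\xi_0^2=\infty$. It is centered if $\alpha>1$ and symmetric if $\alpha=1$. Its characteristic function is $\varphi$. It is \emph{non-lattice} if $|\varphi(x)|<1$ for all $x\ne0$. It satisfies the stronger \emph{Cram\'er condition} if $\limsup_{|x|\to\infty}|\varphi(x)|<1$.

Put $V(x)=\E\,\xi_0^2I(|\xi_0|\le x)$ and $x_0=\inf\{x\ge1:V(x)>1\}$. Define
\[
L(x)=k_\alpha x^{\alpha-2}V(x)\quad(x\ge x_0),\qquad L(x)=L(x_0)\quad(0<x<x_0),
\]
where $k_\alpha=(2-\alpha)/\alpha$ for $\alpha<2$ and $k_2=1$. This function is slowly varying at infinity (Feller 1971, Section XVII.5). We work with
\[
H(x)=|x|^\alpha L(1/|x|),\qquad H(0)=0.
\]
By construction, $H(x)/x^2$ is positive and non-increasing in $|x|$. Also, $H$ is bounded on bounded sets and tends to infinity with $|x|$.

We use two classical facts. The first (Ibragimov and Linnik 1971, Theorem 2.6.5) is that
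\begin{equation}\label{cf}
\log\varphi(x)=-(1+o(1))H(x)\psi(\sgn x)\qquad\text{as }x\to0,
\end{equation}
where $e^{-\psi}$ is the characteristic function of the attracting law. Here
\[
\psi(t)=c_\alpha|t|^\alpha\big(1-\iota\beta\sgn(t)\tan(\pi\alpha/2)\big)\quad(\alpha\ne1),\qquad
\psi(t)=c_1|t|\quad(\alpha=1),
\]
with $c_\alpha>0$ and $|\beta|\le1$. The function $\psi$ is even if $\xi_0$ is symmetric.

The second is Potter's bound (Bingham, Goldie and Teugels 1987, Theorem 1.5.6(ii)). Since $L$ is slowly varying and is bounded away from $0$ and $\infty$ on bounded intervals, for each $\varepsilon>0$ we have
\[
L(x)/L(y)\le C\max(x/y,\,y/x)^\varepsilon\qquad(x,y>0).
\]
Taking $\varepsilon=\alpha-\delta$ gives, for each $0<\delta<\alpha$,
\begin{equation}\label{potter}
H(sx)\ge\kappa s^\delta H(x)\qquad(s\ge1,\ x\in\R).
\end{equation}
On bounded sets $|x|^p\le CH(x)$. For $p>\alpha$ this follows from Potter's bound, and for $p=2$ from the monotonicity of $H(x)/x^2$. The sets $\{H\le A\}$ are bounded, so
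\begin{equation}\label{embed}
\sum_iH(x_i)\le A\quad\Longrightarrow\quad\sum_i|x_i|^p\le C(A,p)\qquad\text{if $p>\alpha$ or $p=2$}.
\end{equation}

Like PSXY, we assume that the series \eqref{sum} and \eqref{field} are well defined, that is, $\sum_iH(b_{ni})<\infty$ and $\sum_iH(a_i)<\infty$. For the weights \eqref{weights} the first condition follows from the second, because Potter's bound gives $H(x+y)\le C(H(x)+H(y))$. Set
\[
B_n=\inf\Big\{x\ge1:\sum_iH(b_{ni}/x)\le1\Big\},\qquad c_{ni}=b_{ni}/B_n,\qquad\rho_n=\sup_i|c_{ni}|.
\]
By \eqref{potter}, $B_n$ is finite. The mixed increment of an array $v$ is
\[
\Delta v_i=\sum_{e\in\{0,1\}^d}(-1)^{e_1+\dots+e_d}v_{i-e},
\]
and we put $\Delta_n=\sup_i|\Delta b_{ni}|$. The weights are called \emph{bounded} if $\limsup_n\sup_i|b_{ni}|<\infty$.

\section{Convergence in distribution for random fields}

The signs of the weights determine the skewness of the limit.

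\medskip
\noindent\textbf{Condition S.} Either $\theta_n:=\sum_{i:\,c_{ni}>0}H(c_{ni})$ converges to some $\theta\in[0,1]$, or $\xi_0$ is symmetric, in which case we set $\theta=1$.

\medskip
In the theorems below $\sum_iH(c_{ni})\to1$, so nonnegative weights satisfy Condition S with $\theta=1$. The limit is
\[
\cL=\theta^{1/\alpha}Z'-(1-\theta)^{1/\alpha}Z'',
\]
where $Z'$ and $Z''$ are independent with characteristic function $e^{-\psi}$. In the first theorem, $\{c_{ni}\}$ may be any real array.

\begin{theorem}\label{array}
If $\sup_i|c_{ni}|\to0$, $\sum_iH(c_{ni})\to1$ and Condition S holds, then $\sum_ic_{ni}\xi_i\Rightarrow\cL$.
\end{theorem}

\begin{theorem}\label{weaksum}
For the sums \eqref{sum}, assume that $B_n\to\infty$ and that Condition S holds. If the weights are bounded, or more generally if $\Delta_n=o(B_n)$, then $\rho_n\to0$ and $S_n/B_n\Rightarrow\cL$.
\end{theorem}

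When $\alpha<1$, \eqref{embed} shows that the coefficients of the field are summable. When they are not summable, we restrict the regions. A rectangle means a product of finite intervals of integers.

\medskip
\noindent\textbf{Condition R.} We have $1\le\alpha\le2$, and $\Gamma_n$ is a disjoint union of $J_n$ rectangles with $J_n=o(B_n^q)$. Here $1/p+1/q=1$, with $p>\alpha$ if $\alpha<2$ and $p=2$ if $\alpha=2$.

\begin{theorem}\label{weakfield}
Let $S_n=\sum_{j\in\Gamma_n}X_j$. Assume that $B_n\to\infty$ and that Condition S holds. If $\sum_i|a_i|<\infty$ or Condition R holds, then $\rho_n\to0$ and $S_n/B_n\Rightarrow\cL$.
\end{theorem}

\section{Local limit theorems}

\subsection{General local limit theorem}

In this subsection $S_n$ and $\cL$ are arbitrary random variables, and $B_n$ are positive numbers. Write $\varphi_n$ and $\varphi_\cL$ for the characteristic functions of $S_n/B_n$ and $\cL$.

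\begin{theorem}\label{general}
Suppose that $B_n\to\infty$, that $S_n/B_n\Rightarrow\cL$, and that $\varphi_\cL$ is integrable. Suppose also that for every $D>0$,
\begin{equation}\label{tail}
\lim_{T\to\infty}\limsup_{n\to\infty}\int_{T<|t|\le DB_n}|\varphi_n(t)|\,dt=0.
\end{equation}
Let $f$ be the continuous density of $\cL$. Then every continuous function $m$ with compact support satisfies
\begin{equation}\label{llt}
\lim_{n\to\infty}\sup_{u\in\R}\Big|B_n\E\,m(S_n+u)-f(-u/B_n)\int m(x)\,dx\Big|=0.
\end{equation}
\end{theorem}

\subsection{Local limit theorem for linear random fields}

We return to the notation of Sections 2 and 3. In the next three theorems we assume that $B_n\to\infty$ and that Condition S holds.

\begin{theorem}\label{localsum}
The sums \eqref{sum} satisfy \eqref{llt} in each of the following cases:
\begin{enumerate}
\item[(i)] the weights are bounded and $\xi_0$ is non-lattice;
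\item[(ii)] the Cram\'er condition holds and $\rho_n^\delta\log B_n\to0$ for some $0<\delta<\alpha$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{short}
If $\sum_i|a_i|<\infty$ and $\xi_0$ is non-lattice, then $S_n=\sum_{j\in\Gamma_n}X_j$ satisfies \eqref{llt}, whatever the shape of the regions.
\end{theorem}

\begin{theorem}\label{long}
Assume Condition R and the Cram\'er condition. If $\alpha=2$ and the $a_i$ take both signs, assume also that
\begin{equation}\label{log}
J_n\sum_{i:\,|a_i|\le B_n^{-1/2}}a_i^2\ \ll\ \frac{B_n^2}{(\log B_n)^{2d+2}}.
\end{equation}
Then $S_n=\sum_{j\in\Gamma_n}X_j$ satisfies \eqref{llt}.
\end{theorem}

\begin{remark}\label{when}
Condition \eqref{log} holds for all coefficients if $J_n\ll B_n^2/(\log B_n)^{2d+2}$. It follows from Condition R alone if $\sum_{a_i\ne0}a_i^2\,\big|\log|a_i|\big|^{2d+2}<\infty$, and in particular if $\sum_i|a_i|^r<\infty$ for some $r<2$. So it is a restriction only when the coefficients are barely square summable and $J_n$ is also within a logarithmic factor of $B_n^2$.
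\end{remark}

\begin{remark}
The proofs apply unchanged to centered innovations of finite variance $\sigma^2>0$, with $\alpha=2$, $L\equiv\sigma^2$ and $\psi(t)=t^2/2$. This gives Theorem 4.5 of PSXY, with the same proviso \eqref{log}.
\end{remark}

\section{Examples}

\begin{example}[Failure for unbounded weights]\label{counter}
Theorem 4.2 of PSXY asks only for $\rho_n\to0$ where we ask for $\rho_n^\delta\log B_n\to0$. This is not enough, for any $\alpha$.

Let $Y$ be a symmetric variable with a density and infinite variance, attracted to an $\alpha$-stable law. Let the law of $\xi_0$ be the equal mixture of the law of $Y$ and the point mass at $0$. Then $\varphi(x)\to1/2$ as $|x|\to\infty$, so the Cram\'er condition holds. Take $b_{ni}=3^n$ at $n$ sites and $b_{ni}=0$ elsewhere.

For $x\le3^n$, \eqref{potter} gives $nH(3^n/x)\ge\kappa nH(1)$. Hence $B_n\ge3^n$ for large $n$. By Lemma \ref{size} below, $nH(\rho_n)=1$. Therefore $\rho_n\to0$, $\Delta_n=o(B_n)$ and $S_n/B_n\Rightarrow\cL$. However, if $m\ge0$ and $m(0)=1$, then
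\[
B_n\E\,m(S_n)\ge B_n\Prob(S_n=0)\ge(3/2)^n\to\infty,
\]
so \eqref{llt} fails. The proof in PSXY bounds part of the Fourier integral by $2DB_nr^{k_n}$, where $r<1$ and $k_n\to\infty$. For unbounded weights, $k_n$ may grow too slowly to offset $B_n$.

In this example $\log(1/\rho_n)=O(\log n)$, so $\rho_n^\alpha\log B_n\sim(\log3)/L(1/\rho_n)$. This tends to $0$ if $Y$ is chosen with $L(x)\to\infty$. Thus Theorem \ref{localsum}(ii) does not extend to $\delta=\alpha$.
\end{example}

\begin{example}[Standard models]
The doubly geometric autoregression in Section 5 of PSXY has summable coefficients and falls under Theorem \ref{short}. Their fractional ARIMA, isotropic and anisotropic models have nonnegative coefficients, so \eqref{log} is not needed for them. By Remark \ref{when}, it is also automatic under Condition R for signed coefficients with $|a_i|\le C(1+\|i\|)^{-\gamma}$, $\gamma>d/2$, and for arbitrary coefficients when $J_n$ is bounded.
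\end{example}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{array}]
Fix $t\ne0$. Since $H(tx)\sim|t|^\alpha H(x)$, relation \eqref{cf} gives
\[
\log\varphi(tx)=-H(x)\big(\psi(t\sgn x)+o(1)\big)\qquad\text{as }x\to0.
\]
Put $x=c_{ni}$ and sum over $i$. The error is uniform in $i$, so
\[
\prod_i\varphi(tc_{ni})=\exp\big\{-\theta_n\psi(t)-(1-\theta_n)\psi(-t)+o(1)\big\}.
\]
Under either alternative of Condition S this tends to $\varphi_\cL(t)$.
\end{proof}

\begin{lemma}\label{size}
If $B_n>1$, then $\sum_iH(c_{ni})=1$ and $\rho_n\le C(\Delta_n/B_n)^{1/(2d+1)}$.
\end{lemma}

\begin{proof}
The function $W(x)=x^2\sum_iH(b_{ni}/x)$ is non-decreasing. We have $W(x)>x^2$ for $1\le x<B_n$, and $W(x)\le x^2$ for some $x\ge B_n$ arbitrarily close to $B_n$. Hence $W(B_n)=B_n^2$, which is the first claim. By \eqref{embed}, it follows that $\sum_ic_{ni}^2\le C$.

Let $\eta=\Delta_n/B_n$, so that $\eta\le2^d\rho_n\le C$. The sum of $\Delta c_{nj}$ over the cube $j\in i-\{0,\dots,r-1\}^d$ telescopes to an alternating sum over the $2^d$ points $i-re$. Thus
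\[
|c_{ni}|\le r^d\eta+\sum_{e\in\{0,1\}^d,\ e\ne0}|c_{n,i-re}|.
\]
Average over $r=1,\dots,M$. For each $e\ne0$ the points $i-re$ are distinct, so the Cauchy--Schwarz inequality gives
\[
\rho_n\le M^d\eta+CM^{-1/2}.
\]
Take $M=\lceil\eta^{-2/(2d+1)}\rceil$, or let $M\to\infty$ if $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{weaksum} and \ref{weakfield}]
Theorem \ref{weaksum} follows from Lemma \ref{size} and Theorem \ref{array}. If the coefficients of the field are summable, then $|b_{ni}|\le\|a\|_1$ and Theorem \ref{weaksum} applies.

Now assume Condition R, and let $\chi_n$ be the indicator of $\Gamma_n$. Since $b_{ni}=\sum_ka_k\chi_n(i+k)$,
\begin{equation}\label{conv}
\Delta b_{ni}=\sum_ka_k\,\Delta\chi_n(i+k).
\end{equation}
The mixed increment of the indicator of a rectangle equals $\pm1$ at $2^d$ points and vanishes elsewhere. Hence $\|\Delta\chi_n\|_1\le2^dJ_n$. Also $\|\Delta\chi_n\|_\infty\le2^d$, and so $\|\Delta\chi_n\|_q\le2^dJ_n^{1/q}$. H\"older's inequality gives
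\begin{equation}\label{holder}
\Delta_n\le2^d\|a\|_pJ_n^{1/q}.
\end{equation}
By \eqref{embed}, $\|a\|_p<\infty$. Thus $\Delta_n=o(B_n)$, and Theorem \ref{weaksum} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For a bounded integrable $g$, let $\cE_n(g)$ be the supremum in \eqref{llt} with $g$ in place of $m$. Suppose first that $g$ is continuous and that $\hat g(s)=\int e^{-\iota sx}g(x)\,dx$ vanishes outside some interval $[-D,D]$. Fourier inversion for $g$ and for $f$ gives
\[
2\pi\cE_n(g)\le\int\big|\hat g(t/B_n)\varphi_n(t)-\hat g(0)\varphi_\cL(t)\big|\,dt.
\]
On $|t|\le T$ the integrand tends to $0$ boundedly. On $|t|>T$ it is at most
\[
\|g\|_1\big(|\varphi_n(t)|I(|t|\le DB_n)+|\varphi_\cL(t)|\big).
\]
Letting $n\to\infty$ and then $T\to\infty$, we get $\cE_n(g)\to0$ from \eqref{tail}.

To pass to $m$, let $K(x)=(\sin x/x)^2$ and $h(x)=K(x)+K(x+1)$. The function $h$ is strictly positive, continuous and integrable, and $\hat h$ has compact support. Fix $\varepsilon>0$, and let $w$ be the convolution of $m/h$ with the Fej\'er kernel $\lambda K(\lambda x)/\pi$. Since $m/h$ is continuous with compact support, $|w-m/h|\le\varepsilon$ everywhere for large $\lambda$. Then $g=hw$ satisfies $|m-g|\le\varepsilon h$, and $\hat g=\hat h*\hat w/(2\pi)$ has compact support. Consequently
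\[
\cE_n(m)\le\cE_n(g)+\varepsilon\big(\cE_n(h)+2\|f\|_\infty\|h\|_1\big).
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{decay}
Let $B_n\to\infty$ and $\rho_n\to0$. Assume either the Cram\'er condition, or that the weights are bounded and $\xi_0$ is non-lattice. Fix $D>0$ and $0<\delta<\alpha$. Then for large $n$ and $1\le|t|\le DB_n$,
\begin{equation}\label{key}
-\log|\varphi_n(t)|\ \ge\ \kappa\sum_iH(|tc_{ni}|\wedge1)\ \ge\ \kappa\,(|t|\wedge\rho_n^{-1})^\delta.
\end{equation}
\end{lemma}

\begin{proof}
Under the Cram\'er condition let $U=\R$. Otherwise let $U$ be a compact interval that contains all the numbers $tc_{ni}$ for large $n$; it exists because $|tc_{ni}|\le D|b_{ni}|$. Then
\[
-\log|\varphi(x)|\ge\kappa H(|x|\wedge1)\qquad(x\in U).
\]
Near $0$ this follows from \eqref{cf}. On the rest of $U$ it holds because $\sup|\varphi|<1$ there, while $H$ is bounded on $[0,1]$. Summing over $x=tc_{ni}$ gives the first inequality.

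If $c_{ni}\ne0$, then $|tc_{ni}|\wedge1=s|c_{ni}|$, where $s=|t|\wedge|c_{ni}|^{-1}\ge|t|\wedge\rho_n^{-1}\ge1$. By \eqref{potter},
\[
H(|tc_{ni}|\wedge1)\ge\kappa\,(|t|\wedge\rho_n^{-1})^\delta H(c_{ni}).
\]
The second inequality follows, since $\sum_iH(c_{ni})=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{localsum} and \ref{short}]
In case (i) we have $\rho_n\ll1/B_n$. So in both cases $\rho_n^\delta\log B_n\to0$ for some $0<\delta<\alpha$. By Lemma \ref{size} and Theorem \ref{array}, $S_n/B_n\Rightarrow\cL$, and $|\varphi_\cL(t)|=e^{-c_\alpha|t|^\alpha}$ is integrable. For large $n$ we have $\kappa\rho_n^{-\delta}\ge2\log B_n$, so \eqref{key} gives
\[
|\varphi_n(t)|\le e^{-\kappa|t|^\delta}+B_n^{-2}\le e^{-\kappa|t|^\delta}+D^2t^{-2}\qquad(1\le|t|\le DB_n).
\]
This implies \eqref{tail}, and Theorem \ref{general} applies. Theorem \ref{short} is case (i), because $|b_{ni}|\le\|a\|_1$.
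\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Let $\alpha<2$. Choose $p'\in(\alpha,p)$, whose conjugate exponent $q'$ exceeds $q$. Inequality \eqref{holder} for this pair gives $\Delta_n\ll B_n^{q/q'}$. By Lemma \ref{size}, $\rho_n$ is bounded by a negative power of $B_n$, and Theorem \ref{localsum}(ii) applies.

Let $\alpha=2$ and assume \eqref{log}. In \eqref{conv}, the terms with $|a_k|>B_n^{-1/2}$ contribute at most $2^d\|a\|_2^2B_n^{1/2}$. The other terms contribute $O(B_n/(\log B_n)^{d+1})$, by the Cauchy--Schwarz inequality and \eqref{log}. Lemma \ref{size} gives $\rho_n\ll(\log B_n)^{-(d+1)/(2d+1)}$. So Theorem \ref{localsum}(ii) applies with any $\delta$ strictly between $(2d+1)/(d+1)$ and $2$.

Finally, let $\alpha=2$ and let the coefficients have one sign. Theorem \ref{weakfield} gives $\rho_n\to0$ and the weak convergence, so only \eqref{tail} needs proof. Fix $k$ with $a_k\ne0$, and let $1\le|t|\le DB_n$. At least $|\Gamma_n|$ weights satisfy $|b_{ni}|\ge|a_k|$, and for each of them $H(|tc_{ni}|\wedge1)\ge\kappa t^2/B_n^2$. Moreover $\rho_n^2B_n^2\le\|a\|_2^2|\Gamma_n|$, by the Cauchy--Schwarz inequality. Hence the sum in \eqref{key} is at least $\kappa\rho_n^2t^2$. Combining this with \eqref{key} for $\delta=1$,
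\[
-\log|\varphi_n(t)|\ge\kappa\max\big(\rho_n^2t^2,\ |t|\wedge\rho_n^{-1}\big)\ge\kappa|t|^{1/2},
\]
as one sees by comparing $\rho_n$ with $|t|^{-1/2}$. This proves \eqref{tail}.
\end{proof}

\end{document}
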